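\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bdd}{\mathcal{L}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\CV}{CV}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\tensProj}{\widehat{\otimes}}
\newcommand{\weakStar}{weak${}^*$}

\title[Exotic preduals of convolution algebras]{Exotic preduals of algebras of convolution operators}
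\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in(1,\infty)$ with $p\neq2$, and let $G$ be a second countable, locally compact group with noncompact center.
We show that the algebra $\CV_p(G)$ of convolution operators on $L^p(G)$ has continuum many isometric preduals, each of which makes it a dual Banach algebra.
For $G=\ZZ$, they can be chosen pairwise non-isometric.
Thus Sakai's uniqueness theorem fails for the classical algebras of $L^p$-Fourier multipliers.
This answers a question of Gardella and Thiel.
For abelian $G$, it follows that the predual is strongly unique precisely when $G$ is compact.

The same method yields groups that have the $p$-approximation property for every $p\neq2$, but not for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Given a locally compact group $G$ and $p\in(1,\infty)$, let $\CV_p(G)$ denote the Banach algebra of operators on $L^p(G)$ that commute with right translations.
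For $G=\RR^d$ or $G=\ZZ^d$ this is the algebra of $L^p$-Fourier multipliers, and for $p=2$ it is the group von Neumann algebra.
Being \weakStar{} closed in $\Bdd(L^p(G))$, it has a canonical isometric predual, for which multiplication is separately \weakStar{} continuous.
This predual was described by Fig\`a-Talamanca \cite{Fig65} for abelian groups, by Herz \cite{Her73} for amenable groups, and by Cowling \cite{Cow98} in general.
We ask whether it is determined by the Banach algebra.

The ambient algebra is rigid in two ways.
For a reflexive space $E$, Godefroy and Saphar \cite[Proposition~5.10]{GodSap88} showed that $E\tensProj E^*$ is the only isometric predual of $\Bdd(E)$.
Gardella and Thiel \cite[Corollary~E]{GarThi20} showed that it is also the only predual, isometric or not, that makes $\Bdd(E)$ a dual Banach algebra.
Von Neumann algebras are rigid in both ways as well, by Sakai's theorem \cite{Sak56} and by \cite{Daw07,DawPhaWhi09}.
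For $\CV_p(G)$ with $p\neq2$, uniqueness of the predual is left open in the introduction of \cite{GarThi22}, where it is an obstacle to recovering the topology of $G$ from the norm of $\CV_p(G)$.

Our main result shows that uniqueness fails, even if both requirements are imposed at once:

\begin{thmx}[See Theorems~\ref{thm:preduals} and~\ref{thm:dualAlg}]
\label{thm:A}
Let $p\in(1,\infty)\setminus\{2\}$, and let $G$ be a second countable, locally compact group in which every compact subset has noncompact centralizer.
Then $\CV_p(G)$ has continuum many distinct isometric preduals, each of which makes it a dual Banach algebra.
\end{thmx}

The hypothesis holds whenever the center is noncompact.
It also holds for the group of finitary permutations of $\mathbb{N}$, and for infinite direct sums of nontrivial countable groups.
For all these groups, the identity of $\CV_p(G)$ becomes an isometric isomorphism between dual Banach algebras that is not \weakStar{} continuous.

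Distinct preduals could still be isometric as Banach spaces.
This weaker form of uniqueness fails too:

\begin{thmx}[See Theorem~\ref{thm:nonIsometric}]
\label{thm:B}
Let $p\in(1,\infty)\setminus\{2\}$.
Then $\CV_p(\ZZ)$ has continuum many pairwise non-isometric isometric preduals, each of which makes it a dual Banach algebra.
\end{thmx}

For abelian groups, we obtain a complete answer to the question of strong uniqueness:

\begin{corx}[See Corollary~\ref{cor:abelian}]
\label{cor:C}
For $p\in(1,\infty)$ and a second countable, locally compact abelian group $G$, the following are equivalent:
\begin{enumerate}
\item $\CV_p(G)$ has exactly one isometric predual.
\item $\CV_p(G)$ has exactly one predual making it a dual Banach algebra.
\item $p=2$ or $G$ is compact.
\end{enumerate}
\end{corx}

The closest earlier work is that of Daws, Haydon, Schlumprecht and White \cite{DawHaySchWhi12} on the endpoint $p=1$.
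They constructed preduals of the algebra $\ell^1(\ZZ)$ for which a lacunary sequence of translations converges \weakStar{} to a nonzero multiple of the unit.
We borrow this idea, but a different mechanism is needed to carry it out.
For $p\neq2$, Riesz products $\prod_n(\delta_e+w_n\delta_{g_n})$ turn out to be contractive on $\CV_p(G)$ for all small \emph{complex} coefficients $w_n$.
They therefore form a bounded holomorphic family over a ball of $\ell^\infty$.
A theorem of Bogdanowicz and Pe{\l}czy\'nski about polynomials on $c_0$ then allows us to continue the duality at $w=0$ to nearby parameters, even when the $w_n$ do not tend to zero.

The same estimate has a positive consequence for the canonical predual.
The $p$-approximation property of An, Lee and Ruan \cite{AnLeeRua10} implies that the Fig\`a-Talamanca--Herz algebra $A_p(G)$ is the canonical predual of $\CV_p(G)$; see \cite{DawSpr19,Ver17}.
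For $p=2$, it is the approximation property of Haagerup and Kraus.
Daws and Spronk \cite[Section~3]{DawSpr19} point out that no group was known to distinguish these properties.

\begin{thmx}[See Theorem~\ref{thm:cubes} and Corollary~\ref{cor:pAP}]
\label{thm:D}
Every discrete group acting properly on a CAT(0) cube complex, of any dimension, is $p$-weakly amenable for all $p\in(1,\infty)\setminus\{2\}$.
In particular, there is a finitely generated group that has the $p$-approximation property for every such $p$, but not for $p=2$.
\end{thmx}

\subsection*{Notation}
Scalars are complex, dual pairings are bilinear, and $p'$ is the conjugate exponent of $p$.
The transpose of a map $a$ is denoted by $a^\tr$.
We let $\BB_r$ be the open ball of radius $r$ in $\ell^\infty$, and $c_{00}$ the space of finitely supported sequences.
For a sequence $v=(v_n)_{n\geq1}$, we write $v=v_{\leq n}+v_{>n}$ for its decomposition into the first $n$ coordinates and the remaining ones.

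\section{Preliminaries}

\subsection{Preduals}

\begin{pgr}
\label{pgr:preduals}
We follow the terminology of \cite[Section~2]{GarThi20}.
A \emph{predual} of a Banach space $A$ is a closed subspace $F\subseteq A^*$ such that the restriction map $A\to F^*$ is an isomorphism.
It is \emph{isometric} if this map is isometric.
By the Hahn--Banach theorem, no predual properly contains another.

If $A$ is a Banach algebra, then $F$ makes it a \emph{dual Banach algebra} if multiplication is separately $\sigma(A,F)$-continuous.
This happens if and only if $F$ is a sub-bimodule of $A^*$.
\end{pgr}

\subsection{Polynomials on $c_0$}

\begin{dfn}
Given a Banach space $Y$ and $r>0$, we let $\Hol_r(Y)$ denote the space of maps $h\colon c_{00}\to Y$ that are polynomial on each $\CC^n$ and bounded on $c_{00}\cap\BB_r$.
We write $\|h\|_r$ for the supremum of $\|h\|$ on $c_{00}\cap\BB_r$.

A map $\BB_r\to Y$ is called \emph{tame} if its restriction to every closed ball about $0$ of radius less than $r$ is continuous from the product topology to the norm topology.
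\end{dfn}

The first part of the next lemma is essentially due to Bogdanowicz \cite{Bog57} and Pe{\l}czy\'nski \cite{Pel57}.
We give the proof because the second part depends on it.

\begin{lma}
\label{lma:poly}
Let $r>0$.
\begin{enumerate}
\item
Let $Y$ be reflexive and $h\in\Hol_r(Y)$.
Then there is a unique tame map $\tilde h\colon\BB_r\to Y$ that agrees with $h$ on $c_{00}\cap\BB_r$.
It is bounded by $\|h\|_r$, and it is Lipschitz on $\BB_{r/2}$ with constant $2\|h\|_r/r$.
\item
Let $(h_j)_j$ be a sequence in $\Hol_r(\CC)$ with $\sup_j\|h_j\|_r<\infty$.
Assume that $(\tilde h_j)_j$ converges at every point of $\BB_r$, and that the limit vanishes on $c_{00}\cap\BB_r$.
Then the limit vanishes everywhere.
\end{enumerate}
\end{lma}
\begin{proof}
We claim that every bounded $k$-linear map $M\colon c_{00}^k\to Y$ is a norm limit of $k$-linear maps that depend on finitely many coordinates.
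We use induction on $k$, the case $k=0$ being trivial.
Set
\[
M_m(x_1,\ldots,x_k)=M\big((x_1)_{>m},\ldots,(x_k)_{>m}\big).
\]
Then $M-M_m$ is a finite sum of products of a coordinate of one variable with a bounded $(k-1)$-linear map in the others.
Hence it is enough to show that $\|M_m\|\to0$.

If this fails, there are pairwise disjoint finite sets $I_j$ and unit vectors $x^j_1,\ldots,x^j_k$ supported in $I_j$ such that the vectors $y_j=M(x^j_1,\ldots,x^j_k)$ are bounded away from zero.
Fix signs $\sigma_j$.
Let $\varepsilon^j_i$, for $i<k$, be independent random signs, and set $\varepsilon^j_k=\sigma_j\varepsilon^j_1\cdots\varepsilon^j_{k-1}$.
Then
\[
\sum_{j\leq J}\sigma_jy_j
=\EE\, M\Big(\sum_{j\leq J}\varepsilon^j_1x^j_1,\ldots,\sum_{j\leq J}\varepsilon^j_kx^j_k\Big),
\]
which has norm at most $\|M\|$.
Thus $\sum_jy_j$ is weakly unconditionally Cauchy.
As $Y$ is reflexive, it converges.
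This contradiction proves the claim.

(1).
The $k$-homogeneous part of $h$ is $\int_\TT h(\zeta v)\zeta^{-k}\,d\zeta$, for the normalized Haar measure.
Its norm is at most $\|h\|_r(\|v\|/r)^k$.
By polarization, it is given by a bounded symmetric $k$-linear map.
By the claim, on every ball of smaller radius $h$ is a uniform limit of polynomials in finitely many coordinates.
This gives the extension.
Uniqueness and the bound follow since $v_{\leq n}\to v$ in the product topology, and the Lipschitz bound follows from the Cauchy estimates.

(2).
Let $M_{j,k}$ be the $k$-linear form associated with $h_j$.
By the claim, it extends to a separately \weakStar{} continuous form on $(\ell^\infty)^k$.
The integral formula, dominated convergence and polarization show that these extensions converge pointwise, as $j\to\infty$, to a form $M^{(k)}$ that vanishes on $c_{00}^k$.
Since $\ell^1$ is weakly sequentially complete, $M^{(k)}$ is separately \weakStar{} continuous.
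Hence $M^{(k)}=0$.
The bounds on the homogeneous parts are uniform in $j$, so $\tilde h_j\to0$ pointwise.
\end{proof}

\section{Deformations of preduals}

In this section, $X$ is a Banach space and $A=X^*$, and we regard $X$ as a subspace of $A^*$.
Theorem~\ref{thm:deform} shows that a sequence of holomorphic families of contractions on $X$ gives rise to a family of isometric preduals of $A$.

\begin{dfn}
\label{dfn:deform}
A \emph{deformation} of $X$ of radius $r>0$ consists of linear subspaces $X_0\subseteq X_1\subseteq\cdots$ with dense union in $X$, a norm $\|\cdot\|_n$ on each $X_n$, and linear maps $D_n\colon X_{n-1}\to X_n$, such that:
\begin{enumerate}
\item[(D1)] $\|u+zD_nu\|_n\leq\|u\|_{n-1}$ for all $u\in X_{n-1}$ and $|z|\leq r$.
\item[(D2)] $\lim_n\|u\|_n=\|u\|$ for all $u\in\bigcup_mX_m$.
\end{enumerate}
\end{dfn}

\begin{pgr}
\label{pgr:V}
\emph{The maps $V^m_v$.}
Fix a deformation.
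Taking $z=0$ in (D1), we see that $\|u\|_n$ decreases to $\|u\|$.
For $u\in X_m$, and for $v\in c_{00}$ supported in $\{1,\ldots,n\}$ with $n\geq m$, set
\[
V^m_vu=(1+v_nD_n)\cdots(1+v_{m+1}D_{m+1})u\in X_n.
\]
This does not depend on $n$.
If $\|v\|\leq r$, then $\|V^m_vu\|_n\leq\|u\|_m$.

Thus, for $T\in A$, the function $v\mapsto\langle T,V^m_vu\rangle$ belongs to $\Hol_r(\CC)$.
Its tame extension defines, for every $v\in\BB_r$, a linear map $V^m_v\colon X_m\to A^*$ with $\|V^m_vu\|\leq\|u\|_m$.
This map depends only on $v_{>m}$.
For $n\geq m$ and $v\in\BB_r$, we have
\begin{equation}
\label{eq:cocycle}
V^m_vu=V^n_v\big(V^m_{v_{\leq n}}u\big),
\end{equation}
since this holds for finitely supported $v$.
For $v,v'\in\BB_{r/2}$, Lemma~\ref{lma:poly} gives
\begin{equation}
\label{eq:Lip}
\|V^m_vu-V^m_{v'}u\|\leq\tfrac2r\|v-v'\|\,\|u\|_m.
\end{equation}
By \eqref{eq:cocycle}, the spaces $V^m_w(X_m)$ increase with $m$.
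We let $F_w\subseteq A^*$ denote the norm closure of their union.
Note that $F_0=X$.
\end{pgr}

\begin{thm}
\label{thm:deform}
For every $w\in\BB_{r/2}$, the space $F_w$ is an isometric predual of $A$.
If $w,w'\in\BB_{r/2}$ and $w-w'\in c_0$, then $F_w=F_{w'}$.
\end{thm}
\begin{proof}
Let $T\in A$ and $u\in X_m$.
Since $w_{>n}\to0$ in the product topology, we have
\[
\langle T,V^n_wu\rangle=\langle T,V^m_{w_{>n}}u\rangle\longrightarrow\langle T,u\rangle.
\]
Moreover, $\|V^n_wu\|\leq\|u\|_n\to\|u\|$.
It follows that the restriction map $A\to F_w^*$ is isometric.

To show that it is surjective, let $f\in F_w^*$ with $\|f\|\leq1$.
Given $u\in X_m$, and given $x\in c_{00}$ supported in $\{1,\ldots,n\}$ with $n\geq m$, set
\[
h_u(x)=f\big(V^n_wV^m_{w_{\leq n}+x}u\big).
\]
By \eqref{eq:cocycle}, this does not depend on $n$.
If $\|x\|<r/2$, then $|h_u(x)|\leq\|u\|_m$.
Hence $h_u\in\Hol_{r/2}(\CC)$.
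Since $-w\in\BB_{r/2}$, the limit
\[
T(u):=\lim_nf(V^n_wu)=\lim_nh_u(-w_{\leq n})=\tilde h_u(-w)
\]
exists.
It is linear in $u$, and $|T(u)|\leq\lim_n\|u\|_n=\|u\|$.
It therefore defines an element $T\in A$.

Let $k\geq m$.
Using the definition of $T$ at the first step, and tameness at the last step, we get
\[
\langle T,V^m_{w_{\leq k}}u\rangle
=\lim_nf\big(V^n_wV^m_{w_{\leq k}}u\big)
=\lim_nh_u(w_{\leq k}-w_{\leq n})
=\tilde h_u(-w_{>k}).
\]
Letting $k\to\infty$, we obtain $\langle T,V^m_wu\rangle=h_u(0)=f(V^m_wu)$.
Thus $T$ restricts to $f$.

Finally, assume that $w-w'\in c_0$, and set $v^{(n)}=w'_{\leq n}+w_{>n}$.
Then $V^m_{v^{(n)}}u\in F_w$ by \eqref{eq:cocycle}, and $V^m_{v^{(n)}}u\to V^m_{w'}u$ in norm by \eqref{eq:Lip}.
Hence $F_{w'}\subseteq F_w$, and equality follows by symmetry.
\end{proof}

\section{Preduals of \texorpdfstring{$\CV_p(G)$}{CVp(G)}}
\label{sec:CV}

We now construct a deformation of the canonical predual of $\CV_p(G)$, and we show that the resulting preduals are parametrized by a ball of $\ell^\infty/c_0$; see Theorem~\ref{thm:preduals}.

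From here on, $p\in(1,\infty)\setminus\{2\}$ unless stated otherwise.
The assumption $p\neq2$ enters only through the following lemma.
It is a quantitative form of the familiar fact that hermitian operators on $\ell^p$ are diagonal.

\begin{lma}
\label{lma:disc}
There is $r=r_p\in(0,1)$ with the following property.
For every $z\in\CC$ with $|z|\leq r$, there are functions $a_0,a_1,b_0,b_1$ on a finite probability space such that
\begin{gather*}
|a_0|^p+|a_1|^p=1=|b_0|^{p'}+|b_1|^{p'},\\
\EE(a_0b_0)=\EE(a_1b_1)=\tfrac12,\qquad\EE(a_1b_0)=z,\qquad\EE(a_0b_1)=0.
\end{gather*}
\end{lma}
\begin{proof}
Fix distinct $s,t>0$ with $s^p+t^p=1$, and set $\alpha=s^{p-1}t$ and $\beta=st^{p-1}$.
Then $\alpha,\beta\in(0,1)$, and $\alpha\neq\beta$ because $p\neq2$.
Set $r=|\alpha^2-\beta^2|/2$, and write $z=(\alpha^2-\beta^2)y/2$ with $|y|\leq1$.
Choose $\TT$-valued random variables $\zeta_1$ and $\zeta_2$, each taking at most two values, with means $\alpha y$ and $-\beta y$.
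According to an independent fair coin, let $(a_0,a_1,b_0,b_1)$ be
\[
(s,\,t\zeta_1,\,s^{p-1},\,t^{p-1}\bar\zeta_1)
\quad\text{or}\quad
(t,\,s\zeta_2,\,t^{p-1},\,s^{p-1}\bar\zeta_2).
\]
Then $2\EE(a_1b_0)=\alpha^2y-\beta^2y=2z$ and $2\EE(a_0b_1)=\beta\alpha\bar y-\alpha\beta\bar y=0$.
The other identities follow from $s^p+t^p=1$.
\end{proof}

We reserve the letter $r$ for this constant.
Until the end of Section~\ref{sec:mult}, $G$ is a group as in Theorem~\ref{thm:A}, and $A=\CV_p(G)$.
We write $\lambda$ for the left regular representation.

\begin{pgr}
\label{pgr:lacunary}
\emph{A lacunary sequence.}
By the hypothesis on $G$, we can recursively choose compact neighborhoods $K_0\subseteq K_1\subseteq\cdots$ of the identity with union $G$, and elements $g_1,g_2,\ldots$ of $G$, such that:
\begin{enumerate}
\item[(L1)] $g_n$ commutes with every element of $K_{n-1}$, and $K_{n-1}g_n\cap K_{n-1}=\emptyset$.
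\item[(L2)] $K_{n-1}K_{n-1}\cup K_{n-1}K_{n-1}g_n\subseteq K_n$.
\end{enumerate}
Every compact set is then contained in some $K_n$, and the $g_n$ commute with each other.
For a finite set $I$ of indices, put $g_I=\prod_{i\in I}g_i$ and $v_I=\prod_{i\in I}v_i$.

By induction, $g_IK_m\subseteq K_n$ for $I\subseteq(m,n]$.
Together with (L2), this gives
\begin{equation}
\label{eq:margin}
K_{n-1}g_I\subseteq K_n\qquad\text{for all }I\subseteq\{1,\ldots,n\}.
\end{equation}
Further, the sets $g_IK_m$, for finite $I\subseteq(m,\infty)$, are pairwise disjoint.
To see this, cancel the common factors above the largest index at which two such sets $I$ differ, and apply (L1) at that index.
\end{pgr}

\begin{pgr}
\label{pgr:Xn}
\emph{The spaces $X_n$.}
Set $E=L^p(G)$, and identify $\Bdd(E)$ with the dual of $E\tensProj E^*$.
Let $q\colon E\tensProj E^*\to A^*$ be the restriction map.
Its image $X$ is the canonical predual of $A$.

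Set $E_n=L^p(K_n)$, and let $P_n$ be multiplication by the indicator function of $K_n$.
Set $N_n=E_n\tensProj E_n^*$ and $X_n=q(N_n)$.
We equip $X_n$ with the quotient norm $\|\cdot\|_n$ coming from $N_n$.
The union of the $X_n$ is dense in $X$.

Define $D_n\colon X\to X$ by $\langle T,D_nu\rangle=\langle T\lambda(g_n),u\rangle$ for $T\in A$.
\end{pgr}

\begin{pgr}
\label{pgr:W}
\emph{The maps $W_n(z)$.}
Let $R_n$ be the right translation $(R_n\xi)(x)=\xi(xg_n^{-1})$.
Since $g_n$ centralizes a set of positive measure, the modular function is $1$ at $g_n$.
Thus $R_n$ is an isometry of $E$ and of $E^*$ that preserves the pairing, and it commutes with $A$.
By (L1), for $\xi\in E_{n-1}$ we have $R_n\xi=\lambda(g_n)\xi$, and this function has support disjoint from $K_{n-1}$.

For $z\in\CC$, define $W_n(z)\colon N_{n-1}\to N_n$ by
\[
W_n(z)(\xi\otimes\eta)=\tfrac12\,\xi\otimes\eta+\tfrac12\,R_n\xi\otimes R_n\eta+z\,R_n\xi\otimes\eta.
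\]
Pairing with elements of $A$, we find that
\begin{equation}
\label{eq:lift}
q\circ W_n(z)=(1+zD_n)\circ q\quad\text{on }N_{n-1}.
\end{equation}
In particular, $D_n$ maps $X_{n-1}$ into $X_n$.
\end{pgr}

Condition (D2) below is Cowling's description of the predual \cite{Cow98}.

\begin{prp}
\label{prp:deformCV}
The map $W_n(z)$ is contractive for $|z|\leq r$.
The spaces $X_n$ and the maps $D_n$ form a deformation of $X$ of radius $r$.
\end{prp}
\begin{proof}
With the functions from Lemma~\ref{lma:disc}, we have
\[
W_n(z)(\xi\otimes\eta)=\EE\big[(a_0\xi+a_1R_n\xi)\otimes(b_0\eta+b_1R_n\eta)\big].
\]
By disjointness of supports, the two factors have norms $\|\xi\|$ and $\|\eta\|$.
Hence $W_n(z)$ is contractive, and (D1) follows from \eqref{eq:lift}.

To verify (D2), set $|u|=\lim_n\|u\|_n$ for $u\in\bigcup_nX_n$.
This is a norm with $|u|\geq\|u\|$.
Let $f$ be a linear functional that is contractive for $|\cdot|$.
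Then $(\xi,\eta)\mapsto f(q(\xi\otimes\eta))$ is a contractive bilinear form on compactly supported functions, and it is invariant under the right regular representations.
It is therefore given by a contraction $T\in A$.
By continuity, $f$ agrees with $T$ on each $X_n$.
The Hahn--Banach theorem now gives $|u|\leq\|u\|$.
\end{proof}

\begin{thm}
\label{thm:preduals}
For every $w\in\BB_{r/2}$, the space $F_w$ is a separable isometric predual of $\CV_p(G)$, and
\[
\lambda(g_n)^{-1}-w_n1\longrightarrow0\quad\text{in the topology }\sigma(A,F_w).
\]
For $w,w'\in\BB_{r/2}$, we have $F_w=F_{w'}$ if and only if $w-w'\in c_0$.
\end{thm}
\begin{proof}
By Proposition~\ref{prp:deformCV} and Theorem~\ref{thm:deform}, $F_w$ is an isometric predual.
It is separable because each $N_n$ is.
Let $u\in X_m$.
For $v\in c_{00}$ and $T\in A$, we have
\begin{equation}
\label{eq:Riesz}
\langle T,V^m_vu\rangle=\sum_Iv_I\langle T\lambda(g_I),u\rangle,
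\end{equation}
where $I$ runs through the finite subsets of $(m,\infty)$.
Take $T=\lambda(g_J)^{-1}$ for such a subset $J$.
Since the sets $g_IK_m$ are pairwise disjoint, only the term $I=J$ survives.
Passing to the limit, we obtain
\[
\langle\lambda(g_J)^{-1},V^m_wu\rangle=w_J\langle1,u\rangle.
\]
Taking $J=\{n\}$ and $J=\emptyset$, we see that $V^m_wu$ annihilates $\lambda(g_n)^{-1}-w_n1$ for all $n>m$.
As this sequence is bounded, it converges to zero in $\sigma(A,F_w)$.

If $F_w=F_{w'}$, it follows that $w_n-w'_n\to0$.
The converse is part of Theorem~\ref{thm:deform}.
\end{proof}

\section{Weak\texorpdfstring{${}^*$}{*} continuity of multiplication}
\label{sec:mult}

In this section we complete the proof of Theorem~\ref{thm:A}.
We approximate the value of a functional in $F_w$ on a product $ST$ by compressing the two factors separately.
Uniform convexity shows that these approximations converge, and Lemma~\ref{lma:poly}(2) identifies the limit.

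\begin{pgr}
\label{pgr:compressions}
Given $T\in A$ and $v\in\BB_r$, define $T_n(v)\in\Bdd(E_n)=N_n^*$ by
\[
\langle T_n(v),\nu\rangle=\langle T,V^n_vq(\nu)\rangle,\qquad\text{for }\nu\in N_n.
\]
Then $\|T_n(v)\|\leq\|T\|$.
By \eqref{eq:cocycle} and \eqref{eq:lift}, we have
\begin{equation}
\label{eq:martingale}
W_n(v_n)^\tr\big(T_n(v)\big)=T_{n-1}(v).
\end{equation}

Fix $m\geq0$, $\xi\in E_m$ and $\eta\in E_m^*$, and set $u=q(\xi\otimes\eta)$.
For $S,T\in A$ and $n\geq m$, put
\begin{align*}
\nu_n(v)&=W_n(v_n)\cdots W_{m+1}(v_{m+1})(\xi\otimes\eta),\\
h_n(v)&=\langle S_n(v)T_n(v),\nu_n(v)\rangle.
\end{align*}
Note that $|h_n(v)|\leq\|S\|\|T\|\|\xi\|\|\eta\|$.
\end{pgr}

\begin{lma}
\label{lma:converge}
Let $v\in\BB_r$.
Then $(h_n(v))_n$ converges.
For fixed $T$, the convergence is uniform over $\|S\|\leq1$, and for fixed $S$, it is uniform over $\|T\|\leq1$.
\end{lma}
\begin{proof}
We omit $v$ from the notation.
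For $n>m$, let $a^{(n)}_i$ and $b^{(n)}_i$ be functions as in Lemma~\ref{lma:disc} for $z=v_n$, defined on a finite probability space $\Omega_n$.
Set
\[
\mathcal{E}_n=L^p(K_n\times\Omega_{m+1}\times\cdots\times\Omega_n).
\]
Operators on $E_n$ act on $\mathcal{E}_n$ in the first variable, with the same norm.
Define isometries $J_n\colon\mathcal{E}_{n-1}\to\mathcal{E}_n$ and $J'_n\colon\mathcal{E}_{n-1}^*\to\mathcal{E}_n^*$ by
\[
J_n\zeta=\zeta\otimes a_0^{(n)}+R_n\zeta\otimes a_1^{(n)},\qquad
J'_n\zeta^*=\zeta^*\otimes b_0^{(n)}+R_n\zeta^*\otimes b_1^{(n)}.
\]
Let $L_n\colon\mathcal{E}_n\to\mathcal{E}_{n-1}$ be the transpose of $J_n'$.
For every $B\in\Bdd(E_n)$, we have
\begin{equation}
\label{eq:dilate}
L_nBJ_n=W_n(v_n)^\tr(B).
\end{equation}
Taking $B=1$ and using (L1), we get $L_nJ_n=1$.

Set $\xi_n=J_n\cdots J_{m+1}\xi$ and $\eta_n=J'_n\cdots J'_{m+1}\eta$, and put $x_n=T_n\xi_n$ and $y_n=S_n^\tr\eta_n$.
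By \eqref{eq:dilate} and \eqref{eq:martingale},
\[
h_n=\langle x_n,y_n\rangle,\qquad L_nx_n=x_{n-1},\qquad J_n^\tr y_n=y_{n-1}.
\]
In particular, $\|x_n\|$ increases to a limit $\sigma\leq\|T\|\|\xi\|$.

Given $l>n$, write $J=J_l\cdots J_{n+1}$ and $L=L_{n+1}\cdots L_l$.
The vectors $x_l$ and $Jx_n$ have norm at most $\sigma$, and the contraction $L$ maps their midpoint to $x_n$.
All the spaces $\mathcal{E}_l$ are $L^p$-spaces, so they have a common modulus of convexity.
It follows that $\sup_{l>n}\|x_l-Jx_n\|\to0$ as $n\to\infty$.
Moreover,
\[
|h_l-h_n|=|\langle x_l-Jx_n,y_l\rangle|\leq\|x_l-Jx_n\|\,\|S\|\,\|\eta\|.
\]
The vectors $x_n$ do not depend on $S$, so the convergence is uniform over $\|S\|\leq1$.
The same argument, applied to the vectors $y_n$ and using uniform convexity of $L^{p'}$, gives the other assertion.
\end{proof}

\begin{lma}
\label{lma:limit}
For every $v\in\BB_r$, we have $\lim_nh_n(v)=\langle ST,V^m_vu\rangle$.
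\end{lma}
\begin{proof}
Assume first that $v$ is supported in $\{1,\ldots,k\}$, with $k\geq m$, and let $n>k$.
Then $T_n(v)$ and $S_n(v)$ are the compressions of $T$ and $S$ to $E_n$.
The tensor $\nu_n(v)$ is the average of the right translates of $\nu_k(v)$ by the elements $g_I$, for $I\subseteq(k,n]$.
Since $S$ and $T$ commute with right translations, we get
\[
h_n(v)=\langle SP_nT,\nu_n(v)\rangle
=2^{k-n}\sum_{I\subseteq(k,n]}\langle SP_{n,I}T,\nu_k(v)\rangle,
\]
where $P_{n,I}$ is multiplication by the indicator function of $K_ng_I^{-1}$.
By \eqref{eq:margin}, this set contains $K_{n-1}$.
Hence $P_{n,I}\to1$ strongly, uniformly in $I$, and therefore
\[
h_n(v)\longrightarrow\langle ST,\nu_k(v)\rangle=\langle ST,V^m_vu\rangle.
\]

For the general case, let $\zeta\in E_n$.
By \eqref{eq:Riesz}, the map $v\mapsto T_n(v)\zeta$ is given on $c_{00}\cap\BB_r$ by an element of $\Hol_r(E_n)$.
Pairing with $E_n^*$, we see that it coincides on $\BB_r$ with the tame extension from Lemma~\ref{lma:poly}(1).
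The same holds for $S$.
Since these operators are uniformly bounded, the map $v\mapsto S_n(v)T_n(v)\zeta$ is tame.
Further, $\nu_n(v)$ is a finite combination of fixed simple tensors, with coefficients that are polynomials in $v_{\leq n}$.
Thus $h_n$ is the tame extension of an element of $\Hol_r(\CC)$.

By Lemma~\ref{lma:converge} and the first paragraph, the functions $v\mapsto h_n(v)-\langle ST,V^m_vu\rangle$ satisfy the assumptions of Lemma~\ref{lma:poly}(2).
The result follows.
\end{proof}

\begin{thm}
\label{thm:dualAlg}
For every $w\in\BB_{r/2}$, the predual $F_w$ makes $\CV_p(G)$ a dual Banach algebra.
\end{thm}
\begin{proof}
Fix $T\in A$, and set $\mu_n=(T_n(w)\otimes1)\nu_n(w)\in N_n$.
Then $h_n(w)=\langle S,V^n_wq(\mu_n)\rangle$, so the functional $S\mapsto h_n(w)$ belongs to $F_w$.
By Lemmas~\ref{lma:converge} and~\ref{lma:limit}, these functionals converge in norm to $S\mapsto\langle ST,V^m_wu\rangle$, which therefore belongs to $F_w$.

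Fixing $S$ and using $(1\otimes S_n(w)^\tr)\nu_n(w)$, we see in the same way that the functional $T\mapsto\langle ST,V^m_wu\rangle$ belongs to $F_w$.
The elements $V^m_wq(\xi\otimes\eta)$ span a dense subspace of $F_w$.
Hence $F_w$ is a sub-bimodule of $A^*$.
\end{proof}

\section{Preduals of \texorpdfstring{$\CV_p(G)$ for $G$}{CVp(G) for G} abelian}

We first deduce Corollary~\ref{cor:C}.
We then distinguish the preduals of $\CV_p(\ZZ)$ as Banach spaces, by recognizing the translations in the geometry of the unit ball.

\begin{cor}
\label{cor:abelian}
Let $p\in(1,\infty)$, and let $G$ be a second countable, locally compact abelian group.
If $p=2$ or $G$ is compact, then the canonical predual is the only isometric predual of $\CV_p(G)$, and the only predual making it a dual Banach algebra.
Otherwise, there are continuum many preduals with both properties.
\end{cor}
\begin{proof}
The last assertion follows from Theorems~\ref{thm:preduals} and~\ref{thm:dualAlg}, using constant sequences $w$.
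For $p=2$, see \cite{Sak56} and \cite{Daw07,DawPhaWhi09}.

Assume that $G$ is compact, and let $X$ be the canonical predual of $A=\CV_p(G)$.
For a character $\chi$, convolution by $\chi$ is a rank-one idempotent $e_\chi$, and $e_\chi T=\widehat T(\chi)e_\chi$ for $T\in A$.
The functionals $T\mapsto\widehat T(\chi)$ lie in $X$ and separate the points of $A$, so they span a dense subspace of $X$.
They belong to every predual that makes $A$ a dual Banach algebra.
Such a predual therefore contains $X$, and hence equals $X$.

Next, let $A_0$ be the space of compact operators in $A$.
It contains the $e_\chi$, so it is \weakStar{} dense in $A$.
The dual of the compact operators on $E=L^p(G)$ is $E\tensProj E^*$, whence $X$ is isometric to $A_0^*$.
Being a separable dual space, $X$ has the Radon--Nikod\'ym property.
Every space with this property is the only isometric predual of its dual; see \cite{God89}.
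\end{proof}

The next consequence of Lemma~\ref{lma:disc} is used here and in Section~\ref{sec:AP}.
Let $\Delta_p\subseteq\CC$ be the convex hull of the disc $\{|z|\leq r\}$ and the point $1$.

\begin{lma}
\label{lma:cube}
Let $z\in\Delta_p$, and let $\Lambda$ be a finite set.
Then there are an $L^p$-space $H$ and unit vectors $\alpha_I\in H$ and $\beta_I\in H^*$, for $I\subseteq\Lambda$, such that $\langle\alpha_I,\beta_J\rangle=z^{|I\triangle J|}$.
\end{lma}
\begin{proof}
By taking tensor products, we may assume that $\Lambda$ is a singleton.
For $|z|\leq r$, let $\Omega$ be the probability space from Lemma~\ref{lma:disc}, and let $H=L^p(\Omega)\oplus_pL^p(\Omega)$.
Take
\[
\alpha_\emptyset=(a_0,a_1),\quad\alpha_\Lambda=(a_1,a_0),\quad
\beta_\emptyset=(b_0,b_1),\quad\beta_\Lambda=(b_1,b_0).
\]
The case $z=1$ is trivial.
A convex combination with coefficients $\theta_j$ is realized in the $\ell^p$-direct sum, using the weights $\theta_j^{1/p}$ for the $\alpha_I$ and $\theta_j^{1/p'}$ for the $\beta_I$.
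\end{proof}

\begin{dfn}
Let $F$ be a Banach space.
A norm-one functional $T\in F^*$ is a \emph{corner} for $F$ if the unit sphere of $F$ contains a nonempty, relatively open subset of the hyperplane $\{f\in F:\langle T,f\rangle=1\}$.
We write $\mathcal{C}(F)$ for the set of corners.
\end{dfn}

\begin{lma}
\label{lma:countable}
If $F$ is separable, then $\mathcal{C}(F)$ is countable up to unimodular scalars.
\end{lma}
\begin{proof}
Let $T$ be a corner, and let $O$ be a relatively open set as in the definition.
A functional that norms some $f\in O$ must vanish on $\ker T$, so it is a multiple of $T$.
The nonzero multiples of elements of $O$ form a nonempty open subset of $F$.
By the first observation, the open sets obtained from non-proportional corners are disjoint.
\end{proof}

\begin{pgr}
For the rest of this section, let $G=\ZZ$ and $A=\CV_p(\ZZ)$.
The choices $K_0=\{0\}$, $g_n=3^{n^2}$ and $K_n=[-2g_n,2g_n]$ satisfy the conditions of Paragraph~\ref{pgr:lacunary}.
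For $0\leq t<r^3/6$, we write $F_t$ for the predual associated with the constant sequence $(t,t,\ldots)$.

Set $\tau=q(\delta_0\otimes\delta_0)$ and $f_t=V^0_{(t,t,\ldots)}\tau\in F_t$.
By \eqref{eq:Riesz}, for $x\in\ZZ$ we have
\begin{equation}
\label{eq:values}
\langle\lambda(x),f_t\rangle=
\begin{cases}
t^{|I|},&\text{if }x=-\sum_{i\in I}g_i\text{ for a finite set }I,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{pgr}

\begin{prp}
\label{prp:corners}
For $0\leq t<r^3/6$, we have $\mathcal{C}(F_t)=\{\zeta\lambda(x):\zeta\in\TT,\ x\in\ZZ\}$.
\end{prp}
\begin{proof}
Write $T\in A$ as $T=\kappa1+S$ with $\langle S,\tau\rangle=0$, so that the matrix of $S$ has zero diagonal.
Let $|z|\leq r$, and let $\xi$ and $\eta$ be supported in a finite set $\Lambda$.
The vectors from Lemma~\ref{lma:cube} satisfy $\langle\alpha_{\{x\}},\beta_{\{y\}}\rangle=z^2$ for $x\neq y$.
Therefore
\[
\langle(\kappa1+z^2S)\xi,\eta\rangle
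=\Big\langle(T\otimes1)\sum_x\xi(x)\delta_x\otimes\alpha_{\{x\}},\ \sum_y\eta(y)\delta_y\otimes\beta_{\{y\}}\Big\rangle,
\]
which shows that $\|\kappa1+z^2S\|\leq\|T\|$.
By the Bohnenblust--Karlin theorem \cite{BohKar55}, there is $\varphi\in A^*$ with $\|\varphi\|=\varphi(1)=1$ and $|\varphi(S)|\geq\|S\|/3$.
Choosing the argument of $z$ suitably, we obtain
\[
|\kappa|+\tfrac{r^2}{3}\|S\|\leq\|T\|.
\]
Consequently, every $f\in A^*$ with $\langle1,f\rangle=1$ and $\|f-\tau\|<r^2/3$ has norm one.
By \eqref{eq:Lip}, we have $\|f_t-\tau\|\leq2t/r<r^2/3$, and $\langle1,f_t\rangle=1$.
Hence $1$ is a corner for $F_t$.
Multiplication by $\zeta\lambda(x)$ is a \weakStar{} continuous surjective isometry, so $\zeta\lambda(x)$ is a corner as well.

For the converse, given $\theta\in\TT$, let $\gamma_\theta$ be the isometric automorphism of $A$ given by conjugation with multiplication by $x\mapsto\theta^x$.
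It multiplies the $x$-th coefficient of a convolution kernel by $\theta^x$.
Its transpose acts isometrically on each $X_n$, and satisfies $\gamma_\theta^\tr D_n=\theta^{-g_n}D_n\gamma_\theta^\tr$.
Hence $\gamma_\theta^\tr$ maps $F_w$ onto $F_{w'}$, where $w'_n=\theta^{-g_n}w_n$.
By Theorem~\ref{thm:deform}, it preserves $F_t$ whenever $\theta$ belongs to the group
\[
\Theta=\{\theta\in\TT:\theta^{g_n}\to1\}.
\]
This group is uncountable, since it contains $\exp(2\pi i\sum_n\varepsilon_n/g_n)$ for every $\varepsilon\in\{0,1\}^{\mathbb{N}}$.

Thus $\Theta$ acts on $\mathcal{C}(F_t)/\TT$, which is countable by Lemma~\ref{lma:countable}.
Given a corner $T$, the stabilizer of its class is uncountable, so it contains an element $\theta$ of infinite order.
Then $\gamma_\theta(T)\in\TT T$, which forces the kernel of $T$ to be supported at a single point.
\end{proof}

Weak${}^*$ limits of distinguished points of the ball are also used to separate preduals of $\ell^1$; see \cite{CasMigPia15}.

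\begin{thm}
\label{thm:nonIsometric}
The isometric preduals $F_t$ of $\CV_p(\ZZ)$, for $0\leq t<r^3/6$, are pairwise non-isometric.
\end{thm}
\begin{proof}
For a Banach space $F$, consider the set of numbers $s\in[0,1)$ such that $sT$ lies in the \weakStar{} closure of $\mathcal{C}(F)$ for some $T\in\mathcal{C}(F)$.
This set is an isometric invariant of $F$.
We show that for $F=F_t$ its largest element is $t$.

By Theorem~\ref{thm:preduals}, we have $\lambda(-g_n)\to t1$, so $t$ belongs to the set.
Conversely, let $s$ belong to it.
By Proposition~\ref{prp:corners}, and after multiplying by a corner, we may assume that $s1$ lies in the \weakStar{} closure of $\mathcal{C}(F_t)$.
By \eqref{eq:values}, the function $|f_t|$ maps $\mathcal{C}(F_t)$ into the closed set $\{0,1,t,t^2,\ldots\}$.
Since $\langle s1,f_t\rangle=s<1$, we conclude that $s\leq t$.
\end{proof}

\begin{rmk}
The construction needs large centralizers.
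We do not know whether $\CV_p(G)$ has a unique predual when $G$ is a nonabelian free group, nor whether Corollary~\ref{cor:C} extends to all amenable groups.
We also do not know whether the spaces $F_t$ are isomorphic to each other.
\end{rmk}

\section{The \texorpdfstring{$p$}{p}-approximation property}
\label{sec:AP}

In this section, $G$ is a discrete group.
We apply Lemma~\ref{lma:cube} to the hyperplanes of a cube complex.
The use of a holomorphic family of multipliers follows Guentner and Higson \cite{GueHig10}, who treated finite-dimensional complexes for $p=2$.
For $p\neq2$, no assumption on the dimension is needed.

\begin{pgr}
We recall the following from \cite[Section~2]{DawSpr19}.
The Banach space $\mathcal{M}_p(G)$ of \emph{$p$-Herz--Schur multipliers} consists of the functions $\varphi$ admitting a factorization $\varphi(st^{-1})=\langle\alpha(t),\beta(s)\rangle$.
Here $\alpha\colon G\to H$ and $\beta\colon G\to H^*$ are bounded, and $H$ is a subspace of a quotient of an $L^p$-space.
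The norm of $\varphi$ is the infimum of $\|\alpha\|_\infty\|\beta\|_\infty$.

The group $G$ is \emph{$p$-weakly amenable} if there is a bounded net of finitely supported functions in $\mathcal{M}_p(G)$ that converges pointwise to $1$.
This implies the $p$-approximation property, and it implies that $A_p(G)$ is the canonical predual of $\CV_p(G)$; see \cite{AnLeeRua10,DawSpr19,Ver17}.
\end{pgr}

\begin{thm}
\label{thm:cubes}
Let $G$ act metrically properly on a CAT(0) cube complex, and let $p\in(1,\infty)\setminus\{2\}$.
Then $G$ is $p$-weakly amenable, with a net in the unit ball of $\mathcal{M}_p(G)$.
\end{thm}
\begin{proof}
Fix a vertex $o$, and let $\ell(g)$ be the number of hyperplanes separating $o$ from $go$.
By properness, each set $\{\ell=k\}$ is finite.
Let $I(s)$ be the finite set of hyperplanes separating $o$ from $s^{-1}o$.
Then $\ell(st^{-1})=|I(s)\triangle I(t)|$.
For $z\in\Delta_p$, Lemma~\ref{lma:cube} factors the kernel $z^{\ell(st^{-1})}$ through unit vectors on every finite subset of $G$.
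Passing to an ultraproduct, we get $\|z^\ell\|_{\mathcal{M}_p}\leq1$.

Let $U$ be the interior of $\Delta_p$.
It is connected and contains $[0,1)$.
The map $z\mapsto z^\ell$ from $U$ to $\mathcal{M}_p(G)$ is bounded, and it is holomorphic after evaluation at each point of $G$.
Since these evaluations separate points, the map is holomorphic; see \cite[Theorem~3.1]{AreNik00}.

Let $Y$ be the closure in $\mathcal{M}_p(G)$ of the finitely supported functions.
The Taylor coefficients at $0$ are the indicator functions of the sets $\{\ell=k\}$, which lie in $Y$.
By the identity theorem in $\mathcal{M}_p(G)/Y$, we have $z^\ell\in Y$ for all $z\in U$.
As $z$ increases to $1$, the functions $z^\ell$ converge pointwise to $1$.
Approximating them by finitely supported functions of norm at most one gives the desired net.
\end{proof}

\begin{cor}
\label{cor:pAP}
There is a finitely generated group that has the $p$-approximation property for every $p\in(1,\infty)\setminus\{2\}$, but not for $p=2$.
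\end{cor}
\begin{proof}
Osajda \cite{Osa20} constructed a finitely generated group that acts properly on a CAT(0) cube complex and does not have property~A, so that it is not exact.
Groups with the approximation property are exact; see \cite[Section~12.4]{BroOza08}.
The result follows from Theorem~\ref{thm:cubes}.
\end{proof}

\end{document}
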